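\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\def\tr{\mathrm{tr}\,}
\def\diag{\mathrm{diag}}
\def\cov{\mathrm{cov}}
\def\var{\mathrm{var}}
\def\cum{\mathrm{cum}}
\def\free{\mathrm{free}}
\def\calS{\mathcal S}
\begin{document}

\title{\bf\normalsize COVARIANCE REGULARIZATION AND THE EXACT THRESHOLD\\ FOR DETERMINING THE NUMBER OF FACTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weak factors, correlated errors and outliers all produce eigenvalues of the same order, and a scalar penalty cannot tell them apart. We replace the scalar penalty in regularized principal components by a matrix penalty built from two estimated error covariances. With probability tending to one, the resulting estimate of the number of factors is never too large, and it includes every factor whose singular value exceeds an explicit level $\tau$ by a fixed proportion. The errors may be locally dependent in both dimensions in an unknown, nonlinear and non-separable way. They need only slightly more than two moments, and the data may contain outliers of any size. The level $\tau$ is optimal, including its constant: under separable Gaussian errors no estimator is uniformly consistent below it, even if the error covariance is known. The same procedure estimates the approximate minimum rank at any level above $\tau$.
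\end{abstract}

\section{Introduction}

An empirical factor analysis begins by deciding how many factors there are. When all factors are pervasive, the criteria of \citet{bn02} and the eigenvalue ratio of \citet{ah13} settle the matter. The difficult cases arise when some factors are weak, or when a few correlated series or extreme observations produce an eigenvalue that resembles a factor. \citet{bn17} approach these cases through the notion of minimum rank. They show that iterated ridge regressions threshold the singular values of the data, and they derive a more conservative selection criterion. Their theory assumes strong factors, and the threshold is set by convention. This leaves open how to regularize so that errors are never counted as factors, and how weak a factor can then be.

For iid errors with variance $\sigma^2$, the answer is known. A factor separates from the noise when its singular value exceeds $\sigma(NT)^{1/4}$, as in \citet{bbp05} and \citet{onatski12}. At this level the sum of squared loadings stays bounded, so the factor is weaker than those in \citet{bn23}. Existing methods that work near this level restrict the form of the errors. \citet{hsd20} and \citet{landa26} allow heteroskedasticity but take the entries to be independent. \citet{onatski10} and \citet{sw22} take the covariance to be separable, that is, a Kronecker product. \citet{dgr23} require the error spectrum to have no isolated singular values. Closest to our work, \citet{zm24} obtain the recovery threshold for one random factor when the errors are Gaussian with a \emph{known} separable covariance. Their estimator uses ridge-type weights similar to ours. None of these covers the situation that motivates the approximate factor model, in which the errors are dependent in both dimensions and the dependence is unknown.

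This paper makes three contributions. The first is an estimator that is consistent down to an explicit level $\tau$ under unknown, non-separable and nonlinear local dependence. Strong and weak factors may be present together, the tails may be heavy, and no upper bound on the number of factors has to be supplied. The second is a lower bound showing that $\tau$ is the exact minimax threshold for every well-conditioned separable Gaussian covariance. Hence nothing is lost by not knowing the covariance. To our knowledge, no earlier estimator has been shown to have this property. The third is a consistent estimate of the approximate minimum rank, meaning the rank of the thresholded \emph{population} common component.

The proofs rest on ideas from several sources. The matrix that we study is an analogue, for dependent data, of the Bethe Hessian of \citet{skz14}. Its positivity in the free probability limit is the easy half of the formula of \citet{lehner99}. We reach that limit through the Gaussian bound of \citet{bbvh23}; \citet{bcsvh24} use the same theory to locate phase transitions in spiked models. To remove normality we adapt the cumulant argument of \citet{bvh24} from independent sums to dependency graphs. Other forms of dependence are treated by \citet{eks19} and \citet{vws23}. Covariance thresholding follows \citet{bl08} and \citet{flm13}.

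Throughout, $n=N+T$, and $N,T\to\infty$ with $N/T$ bounded away from zero and infinity. We write $\norm{\cdot}$ for the spectral or Euclidean norm and $\norm{\cdot}_F$ for the Frobenius norm. The notation $A\succeq0$ means that $A$ is positive semi-definite, and $\cov(e)$ is the covariance matrix of $\mathrm{vec}(e)$. The positive constants $c$ and $M_1$ do not depend on $n$ and may change from line to line.

\section{The Approximate Factor Model with Weak Factors}

\subsection{Assumptions}

The $T\times N$ data matrix is
\[
X=C+e+s,\qquad C=F^0\Lambda^{0\prime}=U\,\diag(d_1,\ldots,d_r)\,V',
\]
where $d_1\ge\cdots\ge d_r>0$ are the singular values of the common component, $e$ is the idiosyncratic error, and $s$ collects outliers. The case $r=0$ is allowed. We take $C$ to be nonrandom. If it is random and independent of $e$, the results apply conditionally. Define
\[
\Omega_T=E(ee'),\qquad \Omega_N=E(e'e).
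\]

\paragraph{Assumption A} There are constants $M<\infty$, $q>2$, $\eta\in(0,\frac12)$, $a\in[0,1)$ and $\kappa\in(\frac1{2q-2},\frac12)$ such that the following hold with $L=n^\kappa$.
\begin{itemize}
\item[a.] (Common Component): $r\le n^{o(1)}$, $|C_{ti}|\le L/2$, and each row of $U$ and of $V$ has norm at most $n^{-\eta}$.
\item[b.] (Idiosyncratic Errors):
\begin{itemize}
\item[(i)] $Ee_{ti}=0$, $E|e_{ti}|^q\le M$, $\norm{\cov(e)}\le M$, and $\frac1{NT}\sum_{t,i}Ee_{ti}^2\ge1/M$.
\item[(ii)] There is a graph on the cells $(t,i)$, with all degrees less than $\Delta\le n^{o(1)}$, such that the errors in two disjoint sets of cells are independent whenever no edge joins the sets.
\item[(iii)] Each row $(\sigma_j)$ of $\Omega_T/N$ and of $\Omega_N/T$ satisfies $\sum_{j:\sigma_j\ne0}|\sigma_j|^a\le M$.
\end{itemize}
\item[c.] (Outliers): $s=s^{(1)}+s^{(2)}$. With probability tending to one, each row and each column of $s^{(1)}$ has at most $n^{1/2-\kappa-\eta}$ nonzero entries, and $\norm{s^{(2)}}_F\le n^{1/2-\eta}$.
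\end{itemize}

Part (a) places no lower bound on the $d_j$ and does not require them to be distinct. In part (b), the graph is unknown and need not correspond to any ordering of the series. Stationarity, linearity and separability are not assumed. Condition (iii) is the usual sparsity condition. Some restriction of this kind is unavoidable, since a serially uncorrelated random factor with bounded $\Lambda^{0\prime}\Lambda^0$ is itself an error with bounded covariance.

The outliers in $s^{(1)}$ may have any size, and their positions may depend on $e$. The term $s^{(2)}$ accommodates dependence of infinite range. For example, suppose the errors are geometrically near-epoch dependent on independent shocks on a lattice. Then $e$ can be taken to be their conditional mean given the shocks within distance $M_1\log n$, and $s^{(2)}$ absorbs the remainder.

\subsection{The Noise Level: $\tau$}

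Define
\begin{equation}\label{eq:tau}
\tau^2=\max\Big\{E\,\tr(e'AeB):\ A\succeq0,\ B\succeq0,\ \norm A_F=\norm B_F=1\Big\},
\end{equation}
where $A$ is $T\times T$ and $B$ is $N\times N$. Since $E\,\tr(e'AeB)=\tr\big(\cov(e)(B\otimes A)\big)$, this is the leading coefficient in the Kronecker product expansion of $\cov(e)$ of \citet{vlp93}. The same identity shows that $\tau$ is increasing in $\cov(e)$, and that
\[
\sqrt{NT}/M\le\tau^2\le M\sqrt{NT}.
\]
Three cases are easily evaluated.
\begin{itemize}
\item For iid errors, $\tau=\sigma(NT)^{1/4}$.
\item For independent errors, $\tau^2$ is the spectral norm of the $T\times N$ matrix of variances.
\item If $\cov(e)=\Sigma_N\otimes\Sigma_T$, then $\tau^2=\norm{\Sigma_T}_F\norm{\Sigma_N}_F$.
\end{itemize}
Thus $\tau$ reflects average dependence, whereas $\norm e$ is sensitive to the worst cluster of series. If $F^{0\prime}F^0/T=I_r$, then $d_r>\tau$ asks only that the eigenvalues of $\Lambda^{0\prime}\Lambda^0$ exceed the bounded number $\tau^2/T$.

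\section{Covariance-Regularized Principal Components}

\subsection{A Bound for the Errors}

For $\gamma>0$ and a $T\times N$ matrix $B$, let
\[
\breve B=\frac1\gamma\begin{pmatrix}0&B\\B'&0\end{pmatrix},\qquad
D=\frac1{\gamma^2}\begin{pmatrix}\Omega_T&0\\0&\Omega_N\end{pmatrix},\qquad
H=I_n+D-\breve e .
\]
Note that $D=E\breve e^2$. Set $\delta=1/\log n$.

\begin{lemma}\label{lem:H}
Suppose that Assumption A(b)(i)--(ii) holds and that $|e_{ti}|\le L$. Let $\gamma$ be nonrandom.
\begin{itemize}
\item[(i)] For large $n$ and every $\gamma\ge\sqrt{\delta n}$, $P(\lambda_{\min}(H)<-\delta/4)\le1/n$.
\item[(ii)] Let $\gamma\ge(1+\varepsilon)\tau$ with $\varepsilon>0$ fixed. With probability tending to one, the eigenvalues of $H$ lie in $[c,M_1]$. If $Q$ is nonrandom with at most $n^{o(1)}$ orthonormal columns, then $\norm{Q'H^{-1}Q-I}=o_p(1)$.
\end{itemize}
\end{lemma}

Part (i) says that the singular values of
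\[
\gamma(\gamma^2I_T+\Omega_T)^{-1/2}\,e\,(\gamma^2I_N+\Omega_N)^{-1/2}
\]
are asymptotically at most one, whatever the dependence. The bound uses only $\Omega_T$ and $\Omega_N$. These can be estimated from one panel, although $\cov(e)$ cannot. Part (ii) says that when $\gamma>\tau$, the noise neither inflates nor deflates a fixed low rank signal.

The bound is tight. For iid errors with unit variance, the largest singular value is close to $\gamma(\sqrt N+\sqrt T)/\sqrt{(\gamma^2+N)(\gamma^2+T)}$, which equals one at $\gamma=(NT)^{1/4}$.

\subsection{The Estimator: $(\hat r(\gamma),\hat r)$}

Let $\omega=\exp(-\sqrt{\log n})$, and let $\Gamma$ be the set of points $\sqrt n(1+\delta)^k$, $k\in\mathbb Z$, that lie in $[\sqrt{\delta n},\sqrt{n/\delta}]$.

\paragraph{Algorithm CRPC:}
\begin{itemize}
\item[A.] (Clip) Let $\tilde X_{ti}=\max(-L,\min(X_{ti},L))$.
\item[B.] (Residuals) Obtain $\hat e$ by deleting from the \textsc{svd} of $\tilde X$ all terms with singular value above $\sqrt n/\omega^2$.
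\item[C.] (Covariances) Set to zero the entries of $\hat e\hat e'$ that are at most $N\omega$ in absolute value, and the entries of $\hat e'\hat e$ that are at most $T\omega$. Then set any negative eigenvalues to zero. Call the results $\hat\Omega_T$ and $\hat\Omega_N$.
\item[D.] (Count) Let $\hat r(\gamma)$ be the number of singular values larger than $1+\delta$ of
\[
Z(\gamma)=\gamma\,(\gamma^2I_T+\hat\Omega_T)^{-1/2}\,\tilde X\,(\gamma^2I_N+\hat\Omega_N)^{-1/2},
\]
and let $\hat r=\max_{\gamma\in\Gamma}\hat r(\gamma)$.
\end{itemize}

Equivalently, $\hat r(\gamma)$ is the rank of $F\Lambda'$ at a solution of the ridge problem
\[
\min_{F,\Lambda}\ \norm{Z(\gamma)-F\Lambda'}_F^2+(1+\delta)\big(\norm F_F^2+\norm\Lambda_F^2\big),
\]
with the number of columns unrestricted. If the two covariance estimates were replaced by zero, this would be the singular value thresholding problem of \citet{bn17}. Step B removes only the stronger factors. The weak ones stay in $\hat e$, but their contribution to each covariance entry is too small to survive Step C.

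\subsection{Selection of Factors}

Let $r^*(x)=\#\{j:d_j\ge x\}$ be the approximate minimum rank of $C$ at level $x$.

\begin{proposition}\label{prop:main}
Suppose that Assumption A holds, and fix $\varepsilon\in(0,1)$. Each of the following holds with probability tending to one.
\begin{itemize}
\item[(i)] $\hat r\le r$.
\item[(ii)] $\hat r\ge r^*((1+\varepsilon)\tau)$.
\item[(iii)] For any given nonrandom sequence $\gamma\ge(1+\varepsilon)\tau$,
\[
r^*((1+\varepsilon)\gamma)\le\hat r(\gamma)\le r^*((1-\varepsilon)\gamma).
\]
\end{itemize}
In particular, $P(\hat r=r)\to1$ if $r=0$ or $d_r\ge(1+\varepsilon)\tau$.
\end{proposition}

Part (i) needs no condition on the strength of the factors. Because it holds at all points of $\Gamma$ at once, we can take the largest count, and $\tau$ never has to be estimated. Part (iii) gives $\gamma$ an exact meaning. The sample rank at $\gamma$ estimates the rank of the population common component thresholded at the same $\gamma$. This fails for ordinary thresholding, since noise inflates singular values of order $\tau$ by a non-vanishing proportion. The assumptions allow triangular arrays, so the conclusions are uniform over models that share the same constants and the same $o(1)$ sequences.

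\section{Optimality}

The next result shows that the constant multiplying $\tau$ cannot be lowered.

\begin{proposition}\label{prop:lower}
Let $s=0$ and $\mathrm{vec}(e)\sim N(0,\Sigma_N\otimes\Sigma_T)$, where the eigenvalues of $\Sigma_N$ and $\Sigma_T$ are bounded away from zero and infinity. Let $C_0$ have rank $r-1\ge0$ and nonzero singular values at least $\tau$. Suppose that it satisfies Assumption A(a) with the bounds $L/2$ and $n^{-\eta}$ halved. Let $\tilde r$ be any estimator, possibly depending on $\Sigma_N$, $\Sigma_T$ and $C_0$, such that $P_{C_0}(\tilde r=r-1)\to1$.

Then for each $\varepsilon\in(0,1)$ there are matrices $C_1$ of rank $r$ that satisfy Assumption A(a), have $d_r\ge(1-\varepsilon)\tau$, and are such that
\[
P_{C_1}(\tilde r=r-1)\to1 .
\]
\end{proposition}

Propositions \ref{prop:main} and \ref{prop:lower} together solve a minimax problem. Take $\Sigma_N$ and $\Sigma_T$ as above, with a Gaussian law that satisfies Assumption A(b); banded matrices are an example. Consider all error distributions that satisfy Assumption A(b) and have $\cov(e)\preceq\Sigma_N\otimes\Sigma_T$, whether or not they are Gaussian or separable. By the monotonicity of $\tau$, the exact threshold for uniformly consistent estimation of $r$ over this class is
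\[
\big(\norm{\Sigma_T}_F\norm{\Sigma_N}_F\big)^{1/2}.
\]
The single estimator $\hat r$ attains it for all such classes. In particular, if all that is known about the size of the errors is $\norm{\cov(e)}\le\sigma^2$, the threshold is $\sigma(NT)^{1/4}$, just as for iid errors.

\section{An Example and Practical Considerations}

Let $N=T$, and let the errors be independent standard normal, except that a fixed number $K>4$ of series share the same error. With no factors, $X'X$ has one eigenvalue of at least $(K-o_p(1))T$, while the others are at most $(4+o_p(1))T$. A rule that counts separated eigenvalues therefore reports a factor. Standardizing the series does not help, and $\Omega_N$ is singular, so the data cannot be whitened. Here $\tau^2=(1+o(1))T$ for every $K$. Proposition \ref{prop:main} gives $\hat r=0$ when there is no factor, and $\hat r=1$ when there is one with $d_1^2=1.1\,T$.

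Algorithm CRPC requires $O(\log^2n)$ singular value decompositions. The only input related to Assumption A is the clipping exponent. With the eight moments assumed in \citet{bn02}, one can take $\kappa=1/10$. This permits almost $n^{0.4}$ arbitrary outliers in every series and every period.

The results have three limitations. First, $N$ and $T$ are of the same order. Second, optimality is in the minimax sense just described. For a particular non-separable or non-Gaussian law, or for loadings with a known distribution as in \citet{zm24}, weaker factors may be detectable. Third, $\delta$ and $\omega$ were chosen to serve for all constants in Assumption A. We make no claim about their finite sample performance.

\section{Conclusion}

This paper determines how weak a factor can be if it is to be counted in the presence of unknown serial and cross-section dependence. The method adds the two error covariance matrices to the ridge penalty. This bounds the singular values of the errors by one and leaves the detection level of the signal unchanged. The resulting estimate of the number of factors is robust to heavy tails and outliers, and it attains the exact minimax threshold.

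\section*{Appendix}

\paragraph{Proof of Lemma \ref{lem:H}.}
Let $g$ be a centered Gaussian matrix, independent of $e$, with $\cov(g)=\cov(e)$. Write $\breve g=\sum_l\zeta_lA_l$, where the $\zeta_l$ are iid $N(0,1)$ and the symmetric matrices $A_l$ satisfy $\tr(A_lA_m)=0$ for $l\ne m$. Put
\[
\calS(B)=\sum_lA_lBA_l=E(\breve eB\breve e),\qquad \sigma^2=\norm{\calS(I)}=\norm D,\qquad v^2=\max_l\norm{A_l}_F^2 .
\]
Then $\sigma^2\le Mn/\gamma^2$ and $v^2=\norm{\cov(\breve g)}\le2M/\gamma^2$. Both parts of the lemma have $\gamma^2\ge\delta n$ for large $n$.

Let $\ell_l$ be the creation operators on the full Fock space. They satisfy $\ell_l^*\ell_m=1\{l=m\}$, and each $\ell_l^*$ annihilates the vacuum vector. The free model is obtained by replacing $\zeta_l$ with $\ell_l+\ell_l^*$. We write $E_0$ for the matrix-valued expectation in the vacuum state.

We use Corollary 2.2 of \citet{bbvh23} in the following form. If $A_0$ is nonrandom, $G=A_0+\breve g$, and $G_\free=A_0\otimes1+\sum_lA_l\otimes(\ell_l+\ell_l^*)$, then for all $x\ge0$,
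\begin{equation}\label{eq:bbvh}
P\Big(\norm G>\norm{G_\free}+M_1(v\sigma)^{1/2}(\log n)^{3/4}+M_1vx\Big)\le \exp(-x^2),
\end{equation}
where $M_1$ is a universal constant.

\emph{Step 1: the free model.} Let $\mathsf A=\sum_lA_l\otimes\ell_l$. Then $\mathsf A^*(B\otimes1)\mathsf A=\calS(B)\otimes1$, and in particular $\mathsf A^*\mathsf A=D\otimes1$. Hence
\begin{equation}\label{eq:square}
H_\free=1+\mathsf A^*\mathsf A-\mathsf A-\mathsf A^*=(1-\mathsf A)^*(1-\mathsf A).
\end{equation}
The spectrum of $H_\free$ therefore lies in $[h,(1+\sigma)^2]$, where $h\ge0$ denotes its minimum.

Now suppose that $\theta=\tau^2/\gamma^2\le(1+\varepsilon)^{-2}$. For $B=\diag(B_1,B_2)\succeq0$,
\[
\calS(B)=\gamma^{-2}\diag\big(E(eB_2e'),\,E(e'B_1e)\big)\succeq0 .
\]
By (\ref{eq:tau}), $\norm{\calS(B)}_F\le\theta\norm B_F$. Since $\norm{\cov(e)}\le M$, we also have $\norm{\calS(B)}\le M\gamma^{-2}\tr B\le M\gamma^{-2}\sqrt n\norm B_F$. It follows that for $k\ge1$,
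\[
\|\mathsf A^k\|^2=\|\calS^k(I)\|\le Mn\gamma^{-2}\theta^{k-1}\le M_1\theta^{k-1}.
\]
Thus $(1-\mathsf A)^{-1}=\sum_k\mathsf A^k$ has bounded norm, and $h\ge c$. Moreover, $H_\free^{-1}=(1-\mathsf A)^{-1}(1-\mathsf A^*)^{-1}$, and $\mathsf A^*$ annihilates every vector of the form $x\otimes\text{vacuum}$. Hence
\begin{equation}\label{eq:freeinv}
E_0H_\free^{-1}=I_n .
\end{equation}

\emph{Step 2: cumulants.} Index cells by $\alpha$, and write $\cum(\alpha_1,\ldots,\alpha_j)$ for the joint cumulant of $e_{\alpha_1},\ldots,e_{\alpha_j}$. We bound these as in \citet{janson88}. The cumulant is zero unless the cells form a connected set in the graph. Counting spanning trees shows that, for given $\alpha_1$, there are at most $j^{j-2}\Delta^{j-1}$ such tuples. By the moment formula for cumulants and H\"older's inequality, each cumulant is at most $j^j\max_\alpha E|e_\alpha|^j\le j^jML^{j-2}$ in absolute value. Therefore
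\[
\max_{\alpha_1}\sum_{\alpha_2,\ldots,\alpha_j}|\cum(\alpha_1,\ldots,\alpha_j)|\le K_j:=Mj^{2j}\Delta^{j-1}L^{j-2}.
\]
Let $p=\lceil\log^4n\rceil$ and $\epsilon_j=nK_j\gamma^{-j}$. Since $\Delta L/\gamma\le n^{\kappa-1/2+o(1)}$ and $\kappa<1/2$,
\begin{equation}\label{eq:small}
\sum_{j=3}^{2p}(2p)^j\epsilon_j\le\frac{M\Delta}{\delta}\sum_{j=3}^{2p}(2p)^{3j}\Big(\frac{\Delta L}\gamma\Big)^{j-2}\le n^{-c}.
\end{equation}

For $\alpha=(t,i)$, let $J_\alpha$ be the $n\times n$ matrix with ones in positions $(t,T+i)$ and $(T+i,t)$ and zeros elsewhere. Then $\norm{J_\alpha}=1$ and $\sum_\alpha\norm{J_\alpha x}^2\le n\norm x^2$. We claim that for Schatten norms with $\sum_k1/p_k=1$,
\begin{equation}\label{eq:holder}
\gamma^{-j}\Big|\sum_{\alpha_1,\ldots,\alpha_j}\cum(\alpha_1,\ldots,\alpha_j)\,\tr(J_{\alpha_1}Y_1\cdots J_{\alpha_j}Y_j)\Big|\le\epsilon_j\prod_{k=1}^j\norm{Y_k}_{p_k}.
\end{equation}
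By multilinear complex interpolation, it is enough to treat the case in which one $p_k$ is one and the others are infinite. By cyclic symmetry and the \textsc{svd}, we may take $Y_j=yx^*$ for unit vectors $x,y$, and $\norm{Y_k}\le1$ for $k<j$. The sum is then at most
\[
\sum_{\alpha_1,\ldots,\alpha_j}|\cum(\alpha_1,\ldots,\alpha_j)|\,\norm{J_{\alpha_1}x}\norm{J_{\alpha_j}y}\le nK_j
\]
by the Cauchy--Schwarz inequality. This proves (\ref{eq:holder}).

Let $e^u=\sqrt u\,e+\sqrt{1-u}\,g$ for $u\in[0,1]$. Every polynomial $\psi$ satisfies the finite expansion
\[
E[e_{\alpha_1}\psi(e)]=\sum_{j\ge2}\frac1{(j-1)!}\sum_{\alpha_2,\ldots,\alpha_j}\cum(\alpha_1,\ldots,\alpha_j)\,E[\partial_{\alpha_2}\cdots\partial_{\alpha_j}\psi(e)].
\]
Apply this to $e$ and to $g$. The terms with $j=2$ cancel, so for every polynomial $\varphi$,
\begin{equation}\label{eq:interp}
\frac d{du}E\varphi(e^u)=\frac12\sum_{j\ge3}\frac{u^{j/2-1}}{(j-1)!}\sum_{\alpha_1,\ldots,\alpha_j}\cum(\alpha_1,\ldots,\alpha_j)\,E[\partial_{\alpha_1}\cdots\partial_{\alpha_j}\varphi(e^u)].
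\end{equation}

\emph{Step 3: the extreme eigenvalues.} Let $b=(1+\sigma)^2+1=O(\log n)$ and $W_u=(b-1)I-D+\breve e^u$. Then $W_1=bI-H$, and the free model of $W_0$ has norm $b-h\ge1$. Integrating (\ref{eq:bbvh}) gives
\[
(E\norm{W_0}^{2p})^{1/2p}\le b-h+n^{-c}.
\]
A $j$-th derivative of $\tr W_u^{2p}$ is $\gamma^{-j}$ times a sum of at most $(2p)^j$ traces of the form in (\ref{eq:holder}). In each, $Y_k=W_u^{m_k}$ with $\sum_km_k=2p-j$. Take $p_k=(2p-j)/m_k$, or any admissible exponents if $j=2p$. The product of norms is then $\tr|W_u|^{2p-j}\le n+\tr W_u^{2p}$.

By (\ref{eq:small}) and (\ref{eq:interp}), the function $\mu(u)=n+E\,\tr W_u^{2p}$ satisfies $|\mu'|\le n^{-c}\mu$. Hence $\mu(u)\le2\mu(0)$, and
\begin{equation}\label{eq:moment}
E\norm{W_u}^{2p}\le4n\,(b-h+n^{-c})^{2p},\qquad0\le u\le1 .
\end{equation}
By Markov's inequality, with probability at least $1-1/n$,
\[
\norm{bI-H}\le(4n^2)^{1/2p}(b-h+n^{-c})=b-h+O(\log^{-2}n).
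\]
Since $h\ge0$, this proves part (i). Under the condition of part (ii), $h\ge c$ and $b=O(1)$, so the eigenvalues of $H$ lie in $[c,M_1]$.

\emph{Step 4: the inverse.} Let $\gamma\ge(1+\varepsilon)\tau$. By (\ref{eq:moment}), each fixed moment of $\norm{W_u}$ and of $\norm{\breve g}$ is bounded. Consider a product $w=B_0\breve gB_1\cdots\breve gB_k$ of fixed length, where the $B_j$ are nonrandom with bounded norm. The Gaussian Poincar\'e inequality gives, for any nonrandom $Y$,
\begin{equation}\label{eq:poincare}
\var\big(\tr(Yw)\big)\le M_1v^2\norm Y_F^2 .
\end{equation}
Let $w_j^-=B_1\breve g\cdots\breve gB_{j-1}$ and $w_j^+=B_j\breve g\cdots\breve gB_k$. Integration by parts in the first factor $\breve g$ gives the first identity below. The second is the standard recursion for the free model:
\[
Ew=\sum_{j=2}^kB_0\,E[\calS(w_j^-)w_j^+],\qquad
E_0w_\free=\sum_{j=2}^kB_0\,\calS(E_0w^-_{j,\free})\,E_0w^+_{j,\free}.
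\]
Let $x$ be a unit vector and let $\iota_m$ be the $m$-th coordinate vector. Then $x'\calS(w_j^-)\iota_m=\tr(Y_mw_j^-)$, where $Y_m=\sum_lA_l\iota_mx'A_l$. By the orthogonality of the $A_l$,
\[
\sum_m\norm{Y_m}_F^2=\sum_l\norm{A_l}_F^2\norm{A_lx}^2\le v^2\sigma^2 .
\]
By (\ref{eq:poincare}) and the Cauchy--Schwarz inequality, replacing $\calS(w_j^-)$ by its mean changes $Ew$ by at most $M_1v^2$ in spectral norm. Since $\norm{\calS(B)}\le\sigma^2\norm B$, induction on $k$ gives $\norm{Ew-E_0w_\free}\le M_1v^2$.

Fix a polynomial $f$ and unit vectors $x,y$. Let
\[
\varphi(e)=x'f(I+D-\breve e)y,\qquad \varphi_0=x'E_0f(H_\free)y .
\]
The last bound and (\ref{eq:poincare}) show that $E(\varphi(g)-\varphi_0)^2\le M_1/n$. Now apply (\ref{eq:interp}) to $\varphi$ and to $\varphi^2$. Both are traces of products that contain $yx'$. Each derivative is therefore a bounded number of traces of the form in (\ref{eq:holder}), in which some $Y_k$ has rank at most one. Use the trace norm for that factor and the spectral norm for the others. By (\ref{eq:small}) and (\ref{eq:moment}), the first two moments of $\varphi(e)$ and $\varphi(g)$ differ by at most $n^{-c}$. Hence $E(\varphi(e)-\varphi_0)^2\le n^{-c}$, uniformly in $x$ and $y$.

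Summing over pairs of columns of $Q$ gives $\norm{Q'(f(H)-E_0f(H_\free))Q}=o_p(1)$. With probability tending to one, the spectra of $H$ and $H_\free$ lie in a fixed interval $[c,M_1]$. On this interval $1/x$ is a uniform limit of polynomials. Part (ii) now follows from (\ref{eq:freeinv}). \hfill$\Box$

\bigskip
The next two lemmas justify Steps A to C of the algorithm. Their proofs use the fact that a graph with degrees less than $\Delta$ can be colored with $\Delta$ colors, and that errors of the same color are mutually independent.

\begin{lemma}\label{lem:clip}
Suppose that Assumption A holds. Let $\bar e_{ti}$ be $e_{ti}1\{|e_{ti}|\le L/4\}$ minus its mean, and write $\tilde X=C+\bar e+R$. Let $\bar\Omega_T,\bar\Omega_N,\bar\tau$ be defined from $\bar e$. Then $\norm R\le n^{1/2-c}$ with probability tending to one, and
\[
\norm{\cov(\bar e)-\cov(e)}\le n^{-c},\qquad
\|\bar\Omega_T-\Omega_T\|+\|\bar\Omega_N-\Omega_N\|+|\bar\tau^2-\tau^2|\le n^{1-c}.
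\]
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:clip}.}
Clipping is a contraction in each entry, so $s^{(2)}$ changes $R$ by at most $\|s^{(2)}\|_F$ in norm. We may therefore set $s^{(2)}=0$.

If $s_{ti}=0$ and $|e_{ti}|\le L/4$, the entry is not clipped, and $|R_{ti}|=|Ee_{ti}1\{|e_{ti}|>L/4\}|\le M_1L^{1-q}$. For all other cells, $|R_{ti}|\le2L$. Apply Chernoff's bound to each color. With probability tending to one, no row or column has more than $M_1(nL^{-q}+\Delta\log n)$ cells with $|e_{ti}|>L/4$. All absolute row and column sums of $R$ are then at most
\[
M_1\big(nL^{1-q}+L\Delta\log n+n^{1/2-\eta}\big)\le n^{1/2-c},
\]
because $\kappa(q-1)>1/2$ and $\kappa<1/2$. This bounds $\norm R$.

Next, $E(e_{ti}-\bar e_{ti})^2\le M_1L^{2-q}$. Each row of $\cov(\bar e)-\cov(e)$ thus has at most $\Delta$ nonzero entries, each at most $M_1L^{1-q/2}$ in absolute value. This gives the first displayed bound. The second follows because, for $A,B\succeq0$,
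\[
|E\,\tr(\bar e'A\bar eB)-E\,\tr(e'AeB)|\le\norm{\cov(\bar e)-\cov(e)}\,\tr A\,\tr B .\qquad\Box
\]

It follows that $\bar e$ satisfies the conditions of Lemma \ref{lem:H} with a larger $M$. Taking $\gamma=2\bar\tau$ in that lemma shows that $\norm{\bar e}\le M_1\sqrt n$ with probability tending to one.

\begin{lemma}\label{lem:cov}
Under Assumption A, with probability tending to one,
\[
\|\hat\Omega_T-\Omega_T\|+\|\hat\Omega_N-\Omega_N\|\le M_1n\,\omega^{1-a}.
\]
\end{lemma}

\paragraph{Proof of Lemma \ref{lem:cov}.}
By symmetry it suffices to treat $\hat\Omega_N$. All bounds below hold with probability tending to one, uniformly in $i$ and $j$. A subscript $i$ denotes the $i$-th column.

Let $\tilde e=\bar e+R$, so that $\norm{\tilde e}\le M_1\sqrt n$. Let $\lambda=\sqrt n/\omega^2$, and let $\hat P$ be the projection on the left singular vectors deleted in Step B. Then $\hat e=(I-\hat P)\tilde X$ and
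\begin{equation}\label{eq:resid}
\hat e_i-\bar e_i=R_i+(I-\hat P)C_i-\hat P\tilde e_i .
\end{equation}
The first term has norm at most $n^{1/2-c}$. For the second, $\|(I-\hat P)C\|\le\lambda+\norm{\tilde e}$ and $C=CVV'$. Hence
\[
\|(I-\hat P)C_i\|\le(\lambda+\norm{\tilde e})\,n^{-\eta}\le n^{1/2-c}.
\]
For the third, $(I-UU')\tilde X=(I-UU')\tilde e$ and the deleted singular values exceed $\lambda$. Hence $\|(I-UU')\hat P\|\le\norm{\tilde e}/\lambda\le M_1\omega^2$. Hoeffding's inequality, applied to each color, gives $\norm{U'\bar e_i}\le M_1\Delta L\sqrt{r\log n}\le n^{1/2-c}$. Thus
\[
\|\hat P\tilde e_i\|\le\norm{U'\bar e_i}+\norm R+M_1\omega^2\norm{\tilde e}\le M_1\omega^2\sqrt n ,
\]
where we used $n^{-c}=o(\omega^2)$. By (\ref{eq:resid}), $|\hat e_i'\hat e_j-\bar e_i'\bar e_j|\le M_1\omega^2n$.

The products $\bar e_{ti}\bar e_{tj}$, $t=1,\ldots,T$, have a dependency graph with degrees at most $2\Delta$. They are bounded by $L^2$ and have variances at most $M_1L^2$. Bernstein's inequality, applied to each color, gives
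\[
|\bar e_i'\bar e_j-\bar\Omega_{N,ij}|\le M_1\Delta\big(L\sqrt{n\log n}+L^2\log n\big)\le n^{1-c}.
\]
Let $\sigma_{ij}=\Omega_{N,ij}/T$. Combining these bounds with Lemma \ref{lem:clip},
\[
|\hat e_i'\hat e_j/T-\sigma_{ij}|\le M_1\omega^2\le\omega/2 .
\]
If an entry is kept in Step C, then $|\sigma_{ij}|\ge\omega/2$ and its error, divided by $T$, is at most $\omega/2$. If it is set to zero, that error is $|\sigma_{ij}|\le3\omega/2$. In both cases the error is at most $|\sigma_{ij}|^a(2\omega)^{1-a}$, and it is zero when $\sigma_{ij}=0$. By Assumption A(b)(iii), the absolute row sums of the error matrix are at most $M_1n\omega^{1-a}$, and so is its spectral norm. Since $\Omega_N\succeq0$, removing negative eigenvalues at most doubles this bound. \hfill$\Box$

\paragraph{Proof of Proposition \ref{prop:main}.}
Let $\bar H$ and $\bar D$ be the matrices of Lemma \ref{lem:H} formed from $\bar e$, and let $\hat D=\gamma^{-2}\diag(\hat\Omega_T,\hat\Omega_N)$. The nonzero eigenvalues of $(I+\hat D)^{-1/2}\breve{\tilde X}(I+\hat D)^{-1/2}$ are plus and minus the nonzero singular values of $Z(\gamma)$. By Sylvester's law of inertia, $\hat r(\gamma)$ is the number of negative eigenvalues of
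\begin{equation}\label{eq:inertia}
(1+\delta)(I+\hat D)-\breve{\tilde X}=\bar H+\Psi-\breve C,\qquad
\Psi=\delta(I+\hat D)+(\hat D-\bar D)-\breve R .
\end{equation}
By Lemmas \ref{lem:clip} and \ref{lem:cov}, with probability tending to one and for all $\gamma\ge\sqrt{\delta n}$,
\[
\|\hat D-\bar D\|+\|\breve R\|\le M_1\omega^{1-a}/\delta=o(\delta).
\]
On this event $\Psi\succeq(\delta/2)I$, and $\norm\Psi\le M_1\delta$ when $\gamma\ge\tau$.

Proof of part (i). The grid $\Gamma$ has $O(\log^2n)$ points. By Lemma \ref{lem:H}(i), with probability tending to one, $\bar H+\Psi$ is positive definite at all of them. The matrix $\breve C$ has exactly $r$ positive eigenvalues. Hence (\ref{eq:inertia}) has at most $r$ negative eigenvalues.

Proof of part (iii). For large $n$, $\gamma\ge(1+\varepsilon/2)\bar\tau$, so Lemma \ref{lem:H}(ii) applies to $\bar H$. Write $\breve C=Q\Theta Q'$, where $Q$ is nonrandom with $2r$ orthonormal columns and $\Theta$ is diagonal with entries $\pm d_j/\gamma$. Since $\bar H\succeq cI$ and $\norm\Psi\le M_1\delta$ with probability tending to one,
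\[
G:=Q'(\bar H+\Psi)^{-1}Q\quad\text{satisfies}\quad\norm{G-I}=o_p(1).
\]
The number of negative eigenvalues of (\ref{eq:inertia}) is the number of eigenvalues of $(\bar H+\Psi)^{-1/2}Q\Theta Q'(\bar H+\Psi)^{-1/2}$ that exceed one. This matrix has the same nonzero eigenvalues as $G^{1/2}\Theta G^{1/2}$. By the Courant--Fischer theorem, the latter has $r$ positive eigenvalues, and the $j$-th largest lies between $\lambda_{\min}(G)d_j/\gamma$ and $\lambda_{\max}(G)d_j/\gamma$. The error is multiplicative, so strong factors do not affect the weak ones. This proves part (iii).

Proof of part (ii). Since $\tau$ is of order $\sqrt n$, for large $n$ the grid contains a point $\gamma$ between $(1+\varepsilon/4)\tau$ and $(1+\varepsilon/2)\tau$. Apply part (iii) at this point with $\varepsilon/4$ in place of $\varepsilon$, and note that $(1+\varepsilon/4)(1+\varepsilon/2)\le1+\varepsilon$. \hfill$\Box$

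\paragraph{Proof of Proposition \ref{prop:lower}.}
We use the second moment method, as in \citet{pwbm18}, with a prior that favors the noisy directions. Let $(\sigma_k,p_k)$ be the eigenpairs of $\Sigma_T$, and let $\xi_k$ be independent random signs. Define the unit vector
\[
u=\sum_k\sigma_k\xi_kp_k\big/\norm{\Sigma_T}_F .
\]
Define $v$ from $\Sigma_N$ in the same way, independently of $u$. Let $\vartheta=1-\varepsilon/2$ and $C_1=C_0+\vartheta\tau uv'$. Let $\bar P$ be the average of $P_{C_1}$ over $(u,v)$.

If $(\tilde u,\tilde v)$ is an independent copy of $(u,v)$, the Gaussian likelihood ratio satisfies
\[
E_{C_0}\Big(\frac{d\bar P}{dP_{C_0}}\Big)^2=E\exp\Big(\vartheta^2\tau^2(u'\Sigma_T^{-1}\tilde u)(v'\Sigma_N^{-1}\tilde v)\Big)=E\exp(\vartheta^2S_1S_2).
\]
Here $S_1=\sum_k\sigma_k\xi_k\tilde\xi_k/\norm{\Sigma_T}_F$, the variable $S_2$ is defined likewise from $\Sigma_N$, and we used $\tau^2=\norm{\Sigma_T}_F\norm{\Sigma_N}_F$. The variables $S_1$ and $S_2$ are independent, and $E\exp(xS_i)\le\exp(x^2/2)$ for all $x$. With $\zeta\sim N(0,1)$ independent of $S_2$,
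\[
E\exp(\vartheta^2S_1S_2)\le E\exp(\vartheta^4S_2^2/2)=E\exp(\vartheta^2\zeta S_2)\le E\exp(\vartheta^4\zeta^2/2)=(1-\vartheta^4)^{-1/2}.
\]
By the Cauchy--Schwarz inequality, $\bar P(\tilde r\ne r-1)\to0$.

Let $U_0$ and $V_0$ be the singular vector matrices of $C_0$. By Hoeffding's inequality, with prior probability tending to one, all entries of $u$ and $v$ are at most $M_1\sqrt{\log n/n}$ in absolute value. Also $E\norm{U_0'u}^2+E\norm{V_0'v}^2\le M_1r/n\to0$. We can therefore choose values of $(u,v)$ that obey the entrywise bound and have
\[
\norm{U_0'u}+\norm{V_0'v}\to0,\qquad P_{C_1}(\tilde r\ne r-1)\to0 .
\]
For these values, all singular values of $[U_0,u]$ and $[V_0,v]$ tend to one. Hence $C_1$ has rank $r$, and $d_r\ge(1-o(1))\vartheta\tau\ge(1-\varepsilon)\tau$. The rows of its singular vector matrices have norm at most $(1+o(1))(n^{-\eta}/2+M_1\sqrt{\log n/n})\le n^{-\eta}$. Its entries differ from those of $C_0$ by $o(1)$. Thus $C_1$ satisfies Assumption A(a) for large $n$. \hfill$\Box$

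\end{document}
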